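\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\clow}{c^*_{\rm low}}
\newcommand{\cupp}{c^*_{\rm up}}

\title{A short proof of the spreading theorems for chemotaxis systems with logistic source and consumption on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short proofs of the theorems of Hassan, Shen and Zhang on the spreading of bounded solutions of
\[
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\quad &(t,x)\in(0,\infty)\times\R^N,\\
\tau v_t=\Delta v-uv, &(t,x)\in(0,\infty)\times\R^N.
\end{cases}
\]
The lower bound $2\sqrt a$ for the speed comes from a compactness argument and one explicit barrier. The matching upper bound comes from a differential inequality for a weighted mass. Harnack inequalities, viscosity solutions and pointwise comparisons of $1-v$ with $u$ are not needed. The argument also proves more: a compactly supported population spreads at speed exactly $2\sqrt a$ whenever $\tau>1/2$ and $|\chi|\,\|v(0,\cdot)\|_\infty\le b\sqrt{4\tau-2}$, whatever the sign of $\chi$.
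\end{abstract}

\tableofcontents

\section{Introduction}

We consider the large time behavior of bounded solutions of the chemotaxis system
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\quad &(t,x)\in(0,\infty)\times\R^N,\\
\tau v_t=\Delta v-uv, &(t,x)\in(0,\infty)\times\R^N,
\end{cases}
\end{equation}
with $a,b,\tau>0$ and $\chi\in\R$. Here a species of density $u$ diffuses, grows logistically, and consumes a chemical of concentration $v$. The chemical attracts the species if $\chi>0$ and repels it if $\chi<0$.

The spreading theory of \eqref{main} is due to Hassan, Shen and Zhang \cite{HSZ}. They showed that a compactly supported population invades at a finite speed which is at least $2\sqrt a$. Their main theorem says that the speed equals $2\sqrt a$ in two situations: when the initial chemical $v_0$ decays at infinity, and when $\tau=1$, $\chi$ is negative and small, and $1-v_0$ is nonnegative, regular and compactly supported. Our purpose is to give a simpler proof of this theorem, and with it of the other three theorems of \cite{HSZ}, using only classical facts about linear parabolic equations.

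The main simplification concerns the second situation. Let $V$ solve $\tau V_t=\Delta V$ with $V(0,\cdot)=v_0$. We follow the quantity
\[
\int_{\R^N}\big(u+k\tau(V-v)^2\big)\rho\,dx,
\]
where $k\ge0$ is a constant and $\rho$ is an exponential weight. After one integration by parts, chemotaxis contributes only a multiple of $u|\nabla v|$. The part $u|\nabla V|$ is harmless because $\nabla V\to0$. The remaining part is absorbed by two terms already present, the logistic damping $-bu^2$ and the dissipation $-2k|\nabla(V-v)|^2$. This is Lemma \ref{energy-lm}.

\medskip

We next recall some earlier work. For $\chi=0$ the first equation of \eqref{main} is the Fisher--KPP equation, whose compactly supported data spread at speed $2\sqrt a$ (see \cite{AW}). Most results for $\chi\ne0$ concern a chemical that is produced by the species,
\begin{equation}\label{production}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\qquad \tau v_t=\Delta v-\lambda v+\mu u .
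\end{equation}
Hamel and Henderson \cite{HH} proved that a class of nonlocal drifts, which includes \eqref{production} with $\tau=0$, cannot reduce the speed. Weak attraction leaves the speed unchanged, by Salako, Shen and Xue \cite{SSX} for $\tau=0$ and by Shen and Xue \cite{SX} for $\tau=1$. Strong repulsion makes traveling waves faster when $\tau=0$ (see \cite{GHT}), and \cite{Shen} contains a recent account of such waves. Conditions under which solutions of \eqref{main} and \eqref{production} are global and bounded are given in \cite{HSZ0}. For the spreading theorems on \eqref{main}, we know of no proof other than the one in \cite{HSZ}.

\subsection{Notations and definitions}

As in \cite{HSZ}, we also allow a general exponent $\sigma>0$ in the source:
\begin{equation}\label{general}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu^\sigma),\quad &(t,x)\in(0,\infty)\times\R^N,\\
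\tau v_t=\Delta v-uv, &(t,x)\in(0,\infty)\times\R^N.
\end{cases}
\end{equation}
Let $X$ be the space of bounded uniformly continuous functions on $\R^N$, and $X_1$ the space of functions that belong to $X$ together with their first derivatives. Their cones of nonnegative functions are $X^+$ and $X_1^+$. The set $X_c^+$ consists of the compactly supported elements of $X^+\setminus\{0\}$, and $C_0(\R^N)$ of the continuous functions that vanish at infinity.

A \emph{global bounded solution} with data $(u_0,v_0)\in X^+\times X_1^+$ is a nonnegative bounded pair $(u,v)\in C([0,\infty),X\times X_1)$ that starts from $(u_0,v_0)$ and solves the system classically for $t>0$. Its lower and upper spreading speeds are
\begin{align*}
\clow&:=\sup\Big\{c>0\ \Big|\ \liminf_{t\to\infty}\inf_{|x|\le ct}u(t,x)>0\Big\},\\
\cupp&:=\inf\Big\{c>0\ \Big|\ \lim_{t\to\infty}\sup_{|x|\ge ct}u(t,x)=0\Big\},
\end{align*}
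with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. Clearly $\clow\le\cupp$. Finally, $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/(4t)}$ is the heat kernel, and
\[
V(t):=G_{t/\tau}*v_0,\qquad \zeta:=V-v,\qquad m:=\|v_0\|_\infty,\qquad U(t):=\sup_{0\le s\le t}\|u(s)\|_\infty .
\]
Thus
\begin{equation}\label{zeta}
\tau\zeta_t=\Delta\zeta+uv,\qquad \zeta(0,\cdot)=0 .
\end{equation}

\subsection{Main results and techniques}

Theorems \ref{lower-thm}--\ref{sigma-thm} contain the theorems with the same numbers in \cite{HSZ}. In all of them $v_0\in X_1^+$. The first says that the chemical never slows the invasion.

\begin{tm}[Lower bound of spreading speeds]\label{lower-thm}
Let $(u,v)$ be a global bounded solution of \eqref{general} with $u_0\in X^+\setminus\{0\}$. Then:
\begin{itemize}
\item[(1)] $\clow\ge2\sqrt a$.
\item[(2)] For every $c'\in(0,\clow)$,
\[
\lim_{t\to\infty}\ \sup_{|x|\le c't}\Big(\big|u(t,x)-(a/b)^{1/\sigma}\big|+v(t,x)\Big)=0 .
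\]
\end{itemize}
\end{tm}

\begin{rk}
A small barrier can touch $u$ only where $u$ is small, so it suffices to control the drift at such points. This observation is due to Hamel and Henderson \cite{HH}. In \cite{HH,HSZ} the drift is controlled through Harnack-type inequalities. We use compactness instead, in the manner of Ducrot and Jin \cite{DJ} for prey--predator systems (see also \cite[Lemma 4.1]{Jin}). One computation at a contact point then replaces Lemmas 3.1--3.3 of \cite{HSZ} and the case analysis after them. Moving frames are used as in \cite{SX,HSZ}, and the argument for (2) is that of \cite{HSZ}.
\end{rk}

The second theorem describes the solution ahead of the front.

\begin{tm}[Upper bound of spreading speeds]\label{upper-thm}
Let $(u,v)$ be a global bounded solution of \eqref{general} with $u_0\in X_c^+$. Then:
\begin{itemize}
\item[(1)] $\cupp<\infty$, and for every $c''>\cupp$ there is $M>0$ such that
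\[
u(t,x)\le Me^{-\sqrt a(|x|-c''t)}\qquad\forall\, t>0,\ x\in\R^N.
\]
\item[(2)] For every $c''>\cupp$ there are $C,\gamma>0$ such that
\[
\sup_{|x|\ge c''t}|v(t,x)-V(t,x)|\le Ce^{-\gamma t}\qquad\forall\, t>0.
\]
\end{itemize}
\end{tm}

\begin{rk}
The exponential barrier in (1) is taken from \cite{HSZ}. For (2), a second barrier replaces the estimates of heat potentials made there. Theorem \ref{upper-thm} is not used in the proofs of the next two theorems.
\end{rk}

We come to the main theorem and its counterpart for $\sigma<1$.

\begin{tm}[Existence of spreading speeds]\label{speed-thm}
Let $(u,v)$ be a global bounded solution of \eqref{main} with $u_0\in X_c^+$. Then
\begin{equation}\label{speed}
\clow=\cupp=2\sqrt a
\end{equation}
under either of the following conditions:
\begin{itemize}
\item[(1)] $v_0\in C_0(\R^N)$, or $v_0\in L^p(\R^N)$ for some $p\in[1,\infty)$;
\item[(2)] $\tau>1/2$ and $|\chi|\,\|v_0\|_\infty\le b\sqrt{4\tau-2}$.
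\end{itemize}
\end{tm}

\begin{tm}\label{sigma-thm}
Let $\sigma\in(0,1)$, $\tau>1/2$ and $u_0\in X_c^+$. There is $\chi_0>0$, depending only on $N,a,b,\sigma,\tau,\|u_0\|_\infty$ and $\|v_0\|_{X_1}$, such that for $|\chi|<\chi_0$ any global bounded solution of \eqref{general} with data $(u_0,v_0)$ satisfies \eqref{speed}.
\end{tm}

\begin{rk}
\begin{itemize}
\item[(1)] The hypotheses of \cite[Theorem 1.3(2)]{HSZ} include $\tau=1$ and $1-v_0\in X_c^+$, so that $\|v_0\|_\infty=1$. The conclusion there is \eqref{speed} for $-\chi_0<\chi<0$, with an unspecified $\chi_0>0$. Theorem \ref{speed-thm}(2) gives this with $\chi_0=\sqrt2\,b$, and without the extra smoothness of the data.

\item[(2)] For $a=b=\tau=1$ and $v_0\equiv1$, the simulations in \cite[Section 6]{HSZ} suggest that the speed exceeds $2$ exactly when $\chi$ passes a threshold between $1.5$ and $1.9$. The case $\chi>0$ was left open in \cite[Remark 1.3(2)]{HSZ}. Theorem \ref{speed-thm}(2) proves that the speed is $2$ for $|\chi|\le\sqrt2$. We make no claim about larger $|\chi|$.

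\item[(3)] The proofs of Theorems 1.3(2) and 1.4 in \cite{HSZ} first bound $(1-v)^p/u$ on a short time interval by sup- and inf-convolutions. They propagate this bound through the equation for the quotient, and combine it with Harnack-type derivative estimates. For $\sigma=1$ they end by applying the maximum principle to $u-\frac\chi2|\nabla v|^2$, which dominates $u$ because $\chi<0$. We keep the idea of adding to $u$ a quadratic expression in the chemical (see also \cite{Win}). Since we integrate in space, no derivative of $u$ and no second derivative of $v$ remains, and the preparatory steps become unnecessary. Weighted integral estimates are a standard tool; they serve for heat kernel bounds in \cite{HH} and for global existence in \cite{HSZ0}.
\end{itemize}
\end{rk}

Section 2 collects the linear theory and some basic estimates. Theorem \ref{lower-thm} is proved in Section 3, Theorem \ref{upper-thm} in Section 4, and Theorems \ref{speed-thm} and \ref{sigma-thm} in Section 5. The main theorem needs only Sections 2, 3.1 and 5.

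\section{Preliminary}

From now on $(u,v)$ is a global bounded solution of \eqref{general} with $u_0\not\equiv0$, and $\|u\|_\infty:=\sup_tU(t)$.

\subsection{Linear parabolic equations}

Let $Lw=w_t-d\Delta w-B\cdot\nabla w-qw$, where $d>0$ is a constant and $B,q$ are bounded functions. We use the following facts about functions $w$ of class $C^{1,2}$. For (P1) and (P2) see \cite[Chapter 3]{PW}; for (P3) see \cite[Theorems III.10.1 and IV.10.1]{LSU}. We write $S_t=[t,\infty)\times\R^N$, and H\"older norms are taken over the whole of $S_t$.

\begin{itemize}
\item[(P1)] Let $\Omega$ be $\R^N$ or a half-space. Suppose that $w$ is bounded above and $Lw\le0$ in $(t_0,t_1]\times\Omega$, and that $w$ is continuous up to the parabolic boundary and nonpositive there. Then $w\le0$.
\item[(P2)] If $w\ge0$ and $Lw=0$ in $(t_0,t_1]\times\R^N$, and $w(t_1,\cdot)$ has a zero, then $w\equiv0$ in this strip.
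\item[(P3)] Let $w$ be bounded on $S_{t_0}$, and let $t_1>t_0$. If $w_t-\Delta w=\nabla\cdot F+f$ with $F,f$ bounded, then $w\in C^{\theta/2,\theta}(S_{t_1})$ for some $\theta\in(0,1)$. If $Lw=0$ with $B,q\in C^{\theta/2,\theta}(S_{t_0})$, then $w\in C^{1+\theta/2,2+\theta}(S_{t_1})$.
\end{itemize}

Moreover, the inequality $\lambda|y|\le|y|^2/(8s)+2\lambda^2s$ gives
\begin{equation}\label{kernel}
\int_{\R^N}\big(G_s(y)+\sqrt s\,|\nabla G_s(y)|\big)e^{\lambda|y|}\,dy\le C_Ne^{2\lambda^2s}\qquad\forall\, s>0,\ \lambda\ge0 .
\end{equation}

\subsection{Bounds and regularity of solutions}

Adding $u$ to both sides of the equation for $u_t$, and $v$ to both sides of the equation for $v_t$, we obtain the Duhamel formulas
\begin{align}
u(t)&=e^{-t}G_t*u_0+\int_0^te^{-s}\Big(G_s*\big[u(1+a-bu^\sigma)\big](t-s)-\chi\nabla G_s*[u\nabla v](t-s)\Big)ds,\label{duh-u}\\
v(t)&=e^{-t}V(t)+\int_0^te^{-s}\,G_{s/\tau}*\big[(1-u/\tau)v\big](t-s)\,ds.\label{duh-v}
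\end{align}

\begin{lem}\label{basic-lm}
\begin{itemize}
\item[(1)] We have $0\le v\le V\le m$ and $\|\nabla v(t)\|_\infty\le C_0(1+U(t))$, where $C_0$ depends only on $N,\tau$ and $\|v_0\|_{X_1}$. If $\|V(t)\|_\infty\to0$ as $t\to\infty$, then $\|\nabla v(t)\|_\infty\to0$.
\item[(2)] For each $t_0>0$ there is $\theta\in(0,1)$ with $u,v\in C^{1+\theta/2,2+\theta}(S_{t_0})$. Moreover $u>0$ for $t>0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By \eqref{zeta} and (P1), $\zeta\ge0$. Differentiating \eqref{duh-v} and using \eqref{kernel} with $\lambda=0$, we get
\[
\|\nabla v(t)\|_\infty\le e^{-t}\|\nabla v_0\|_\infty+C(N,\tau)(1+U(t))\int_0^te^{-s}s^{-1/2}\|V(t-s)\|_\infty\,ds .
\]
This gives the bound, and dominated convergence gives the limit.

(2) Apply (P3) three times. Since $u\nabla v$ is bounded, $u$ is H\"older continuous on $S_{t_0/3}$. The second equation then gives $v\in C^{1+\theta/2,2+\theta}(S_{t_0/2})$. Hence the first equation has the form $Lu=0$ with H\"older coefficients $B=-\chi\nabla v$ and $q=a-bu^\sigma-\chi\Delta v$, which gives the claim for $u$ after decreasing $\theta$. If $u(t_1,\cdot)$ had a zero for some $t_1>0$, then (P2) would give $u=0$ for $0<t\le t_1$, and so $u_0\equiv0$.
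\end{proof}

Let $t_n\to\infty$ and $x_n\in\R^N$. By Lemma \ref{basic-lm}(2) and the Arzel\`a--Ascoli theorem, a subsequence of $(u,v)(t_n+\cdot,x_n+\cdot)$ converges in $C^{1,2}_{\rm loc}(\R\times\R^N)$. The limit $(\hat u,\hat v)$ is a nonnegative solution of \eqref{general} for all $t\in\R$, bounded together with its first two spatial derivatives. We call it a \emph{limit solution along} $(t_n,x_n)$.

\subsection{Exponential weights}

For $z\in\R^N$ put
\[
\rho_z(x):=\exp\Big(-\sqrt a\,\sqrt{1+|x-z|^2}\Big).
\]
The function $x\mapsto\sqrt{1+|x-z|^2}$ is convex and $1$-Lipschitz, and lies between $|x-z|$ and $1+|x-z|$. Therefore
\begin{equation}\label{weight}
|\nabla\rho_z|\le\sqrt a\,\rho_z,\qquad \Delta\rho_z\le a\rho_z,\qquad e^{-\sqrt a(1+|x-z|)}\le\rho_z(x)\le e^{-\sqrt a|x-z|}.
\end{equation}

\section{Lower bound of spreading speeds}

\subsection{Proof of Theorem \ref{lower-thm}(1)}

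We first show that, at late times, chemotaxis is negligible wherever $u$ is small.

\begin{lem}\label{small-lm}
For every $\eps>0$ there are $\delta>0$ and $T\ge1$ such that
\[
|\chi\nabla v|+|\chi\Delta v|+bu^\sigma\le\eps\qquad\text{at every $(t,x)$ with $t\ge T$ and $u(t,x)\le\delta$.}
\]
\end{lem}

\begin{proof}
Otherwise the inequality fails at points $(t_n,x_n)$ with $t_n\to\infty$ and $u(t_n,x_n)\to0$. A limit solution along $(t_n,x_n)$ satisfies
\[
\hat u(0,0)=0,\qquad |\chi\nabla\hat v(0,0)|+|\chi\Delta\hat v(0,0)|\ge\eps .
\]
By (P2), $\hat u=0$ for $t\le0$. Hence $\hat v(0)=G_{s/\tau}*\hat v(-s)$, and $\|\nabla\hat v(0)\|_\infty\le C_Nm\sqrt{\tau/s}$, for every $s>0$. So $\hat v(0,\cdot)$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower-thm}(1)]
Fix $c\in(0,2\sqrt a)$. Since $c^2<4a$, we can choose $\eps\in(0,1)$ so small that
\begin{equation}\label{quadratic}
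(1-\eps)r^2-(c+\eps)r+a-(N+1)\eps>0\qquad\forall\, r\in\R .
\end{equation}
Take $\delta,T$ from Lemma \ref{small-lm}. On the closure of the cube $Q=(-\frac{\pi}{2\eps},\frac{\pi}{2\eps})^N$ define
\[
\phi(y):=\prod_{i=1}^N(\cos\eps y_i)^{1/\eps}.
\]
Then $0\le\phi\le\phi(0)=1$ and $\phi=0$ on $\partial Q$. In $Q$, with $P:=-(\tan\eps y_1,\dots,\tan\eps y_N)$,
\[
\nabla\phi=P\phi,\qquad \Delta\phi=\big((1-\eps)|P|^2-N\eps\big)\phi .
\]
Fix $\eta\in(0,\delta)$ with $\eta<\min_{\overline Q}u(T,\cdot)$. Given a velocity $\omega\in\R^N$ with $|\omega|\le c$, let $\tilde u(t,y):=u(t,y+(t-T)\omega)$. We claim that $\tilde u>\eta\phi$ on $[T,\infty)\times\overline Q$.

If not, there is a first time $t>T$ at which $\tilde u(t,y)=\eta\phi(y)$ for some $y\in\overline Q$. Since $u>0$, we have $y\in Q$. At this point
\[
\tilde u\le\delta,\qquad \tilde u_t\le0,\qquad \nabla\tilde u=\eta\nabla\phi,\qquad \Delta\tilde u\ge\eta\Delta\phi .
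\]
The equation for $u$ and Lemma \ref{small-lm}, both at $(t,y+(t-T)\omega)$, now give
\begin{align*}
0\ge\frac{\tilde u_t}{\tilde u}&=\frac{\Delta\tilde u}{\tilde u}+(\omega-\chi\nabla v)\cdot P+a-\chi\Delta v-b\tilde u^\sigma\\
&\ge(1-\eps)|P|^2-(c+\eps)|P|+a-(N+1)\eps .
\end{align*}
This contradicts \eqref{quadratic} and proves the claim.

Taking $y=0$ and letting $\omega$ vary, we find $u(t,x)>\eta$ whenever $t\ge T$ and $|x|\le c(t-T)$. Thus $\clow\ge c$ for every $c<2\sqrt a$.
\end{proof}

\subsection{Proof of Theorem \ref{lower-thm}(2)}

\begin{proof}
Let $t_n\to\infty$ and $|x_n|\le c't_n$. It suffices to show that every limit solution along $(t_n,x_n)$ equals $((a/b)^{1/\sigma},0)$. Pick $c\in(c',\clow)$. For fixed $(t,x)$ we have $|x_n+x|\le c(t_n+t)$ when $n$ is large, so $\hat u\ge\eta$ on $\R\times\R^N$ for some $\eta>0$. By (P1), $\hat v(t,\cdot)\le me^{-\eta(t-s)/\tau}$ for all $s<t$. Hence $\hat v\equiv0$ and $\hat u_t=\Delta\hat u+\hat u(a-b\hat u^\sigma)$.

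By (P1) again, for $t>s$ the function $\hat u$ lies between the solutions of $h'=h(a-bh^\sigma)$ with $h(s)=\eta$ and with $h(s)=\|u\|_\infty$. For fixed $t$, both tend to $(a/b)^{1/\sigma}$ as $s\to-\infty$.
\end{proof}

\section{Upper bound of spreading speeds}

In this section $u_0\in X_c^+$.

\subsection{Proof of Theorem \ref{upper-thm}(1)}

\begin{proof}
Let $n(t):=\|\rho_zu(t)\|_\infty$, a bounded function of $t$. By \eqref{weight}, $\rho_z(x)\le e^{\sqrt a|y|}\rho_z(x-y)$. Since $u$ and $\nabla v$ are bounded, \eqref{duh-u} and \eqref{kernel} give
\[
n(t)\le Ce^{2at}n(0)+C\int_0^t(1+s^{-1/2})e^{2as}n(t-s)\,ds
\]
with $C$ independent of $z$. Choose $K>2a$ so that $C\int_0^\infty(1+s^{-1/2})e^{(2a-K)s}ds\le\frac12$. Then $\sup_te^{-Kt}n(t)\le2Cn(0)$. Now $u(t,z)\le e^{\sqrt a}n(t)$, and $u_0$ has compact support, so \eqref{weight} yields a constant $C'$ with
\begin{equation}\label{crude}
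u(t,z)\le C'e^{Kt-\sqrt a|z|}\qquad\forall\, t\ge0,\ z\in\R^N .
\end{equation}
In particular $\cupp\le K/\sqrt a$.

Let $c''>\cupp$. Theorem \ref{lower-thm}(1) shows that $\eps:=(\sqrt a\,c''-2a)/(1+\sqrt a)$ is positive. By Lemma \ref{small-lm} and the definition of $\cupp$, there is $T\ge1$ such that $|\chi\nabla v|+|\chi\Delta v|\le\eps$ for $t\ge T$ and $|x|\ge c''t$. For a unit vector $\xi$ set
\[
\bar u:=Me^{-\sqrt a(x\cdot\xi-c''t)},\qquad M:=\max\{\|u\|_\infty,C'e^{KT}\},\qquad D:=\{t>T,\ x\cdot\xi>c''t\}.
\]
Outside $D$ we have $u\le\bar u$, by \eqref{crude} and the choice of $M$. In $D$, the operator $Lw:=w_t-\Delta w+\chi\nabla\cdot(w\nabla v)-aw$ satisfies
\[
Lu\le0,\qquad L\bar u\ge\big(\sqrt a\,c''-2a-\eps(1+\sqrt a)\big)\bar u=0 .
\]
So $u\le\bar u$ in $D$ as well, by (P1) in the frame moving with velocity $c''\xi$. It remains to minimize over $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{upper-thm}(2)}

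\begin{proof}
Fix $c\in(\cupp,c'')$ and $0<\mu<\min\{\sqrt a,\tau c\}$. For a unit vector $\xi$ let $\psi:=e^{-\mu(x\cdot\xi-ct)}$. By part (1) and the boundedness of $u$, there is $M$, independent of $\xi$, with
\[
u\le M\min\big\{1,e^{-\sqrt a(x\cdot\xi-ct)}\big\}\le M\psi .
\]
Hence $\tau\zeta_t-\Delta\zeta\le mM\psi$, whereas $\tau\psi_t-\Delta\psi=\mu(\tau c-\mu)\psi$. By (P1), $0\le\zeta\le C\psi$ with $C=mM/(\mu(\tau c-\mu))$. Minimizing over $\xi$ gives the result with $\gamma=\mu(c''-c)$.
\end{proof}

\section{Existence of spreading speeds}

Again $u_0\in X_c^+$. For a constant $k\ge0$, to be chosen, define
\[
E_z(t):=\int_{\R^N}\big(u+k\tau\zeta^2\big)(t,x)\,\rho_z(x)\,dx .
\]
The weight and its derivatives decay exponentially. By Lemma \ref{basic-lm} we may therefore differentiate under the integral and integrate by parts for $t>0$, and $E_z$ is continuous at $t=0$. From the first equation of \eqref{general} and \eqref{weight},
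\begin{equation}\label{mass}
\begin{aligned}
\frac{d}{dt}\int u\rho_z&=\int\big(u\Delta\rho_z+\chi u\nabla v\cdot\nabla\rho_z+(au-bu^{1+\sigma})\rho_z\big)\\
&\le\int\big(2au+\sqrt a\,|\chi|\,u|\nabla v|-bu^{1+\sigma}\big)\rho_z .
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{speed-thm}(1)}

The next lemma turns the growth rate $2a$ of $E_z$ into the speed $2\sqrt a$.

\begin{lem}\label{criterion-lm}
Let $g$ be a continuous function on $[0,\infty)$ with $g(t)\to0$ as $t\to\infty$. Suppose that, for some $k\ge0$,
\[
E_z'(t)\le(2a+g(t))E_z(t)\qquad\forall\, t>0,\ z\in\R^N .
\]
Then \eqref{speed} holds.
\end{lem}

\begin{proof}
Since $\zeta(0,\cdot)=0$ and $u_0$ has compact support, $E_z(0)\le Ce^{-\sqrt a|z|}$. By \eqref{weight} and Gronwall's inequality,
\[
\int_{B_1(z)}u(t,x)\,dx\le e^{2\sqrt a}E_z(t)\le C'\exp\Big(2at+\int_0^tg(s)\,ds-\sqrt a\,|z|\Big).
\]
If $c>2\sqrt a$, the right side tends to $0$ as $t\to\infty$, uniformly for $|z|\ge ct$. By Lemma \ref{basic-lm}(2), $\ell:=\sup_{t\ge1}\|\nabla u(t)\|_\infty$ is finite, and
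\[
u(t,z)\le\ell r+\frac1{|B_r|}\int_{B_1(z)}u(t,x)\,dx\qquad\forall\, t\ge1,\ 0<r\le1 .
\]
Letting $t\to\infty$ and then $r\to0$ shows that $\sup_{|z|\ge ct}u(t,z)\to0$. Thus $\cupp\le2\sqrt a$, and Theorem \ref{lower-thm}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed-thm}(1)]
If $v_0\in L^p(\R^N)$, then $\|V(t)\|_\infty\le Ct^{-N/(2p)}\|v_0\|_{L^p}\to0$. If $v_0\in C_0(\R^N)$, then $v_0$ is a uniform limit of compactly supported functions, so again $\|V(t)\|_\infty\to0$. In both cases $g(t):=\sqrt a\,|\chi|\,\|\nabla v(t)\|_\infty\to0$ by Lemma \ref{basic-lm}(1). By \eqref{mass}, Lemma \ref{criterion-lm} applies with $k=0$.
\end{proof}

\subsection{Proofs of Theorem \ref{speed-thm}(2) and Theorem \ref{sigma-thm}}

When $v_0$ does not decay, $\nabla v$ need not become small near the front. We then use the last term in \eqref{mass}.

\begin{lem}\label{energy-lm}
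Let $\tau>1/2$. Suppose that there is $\beta>0$ such that
\[
bu^{1+\sigma}\ge\beta u^2\quad\text{on }(0,\infty)\times\R^N\qquad\text{and}\qquad |\chi|m\le\beta\sqrt{4\tau-2}.
\]
Then \eqref{speed} holds.
\end{lem}

\begin{proof}
Let $g(t):=\sqrt a\,|\chi|\,\|\nabla V(t)\|_\infty$. This function is continuous on $[0,\infty)$, and it is $O(t^{-1/2})$ by \eqref{kernel}. Since $v=V-\zeta$, \eqref{mass} gives
\begin{equation}\label{e1}
\frac{d}{dt}\int u\rho_z\le\int\big((2a+g)u+\sqrt a\,|\chi|\,u|\nabla\zeta|-\beta u^2\big)\rho_z .
\end{equation}
By \eqref{zeta}, $\tau(\zeta^2)_t=\Delta(\zeta^2)-2|\nabla\zeta|^2+2uv\zeta$. Using $\Delta\rho_z\le a\rho_z$, $\zeta\ge0$ and $v\le m$, we get
\begin{equation}\label{e2}
\frac{d}{dt}\int k\tau\zeta^2\rho_z\le\int\big(ka\zeta^2-2k|\nabla\zeta|^2+2km\,u\zeta\big)\rho_z .
\end{equation}
Choose $k:=a\chi^2/(4\beta)$. Young's inequality and the bound $\chi^2m^2\le(4\tau-2)\beta^2$ yield
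\begin{align*}
\sqrt a\,|\chi|\,u|\nabla\zeta|&\le\frac\beta2u^2+\frac{a\chi^2}{2\beta}|\nabla\zeta|^2=\frac\beta2u^2+2k|\nabla\zeta|^2,\\
2km\,u\zeta&\le\frac\beta2u^2+\frac{2k^2m^2}{\beta}\zeta^2\le\frac\beta2u^2+(2\tau-1)ka\zeta^2 .
\end{align*}
Insert these into the sum of \eqref{e1} and \eqref{e2}. The terms $u^2$ and $|\nabla\zeta|^2$ cancel, leaving
\[
E_z'\le\int\big((2a+g)u+2ak\tau\zeta^2\big)\rho_z\le(2a+g)E_z .
\]
Now apply Lemma \ref{criterion-lm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed-thm}(2)]
Here $\sigma=1$, so Lemma \ref{energy-lm} applies with $\beta=b$.
\end{proof}

For $\sigma<1$ we need in addition a bound on $u$ that is uniform for small $|\chi|$.

\begin{proof}[Proof of Theorem \ref{sigma-thm}]
Let $A:=\|u_0\|_\infty+\max_{r\ge0}r(1+a-br^\sigma)$. By \eqref{duh-u}, \eqref{kernel} and Lemma \ref{basic-lm}(1),
\[
U(t)\le A+C_1|\chi|\,U(t)\big(1+U(t)\big)\qquad\forall\, t\ge0,
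\]
where $C_1$ depends only on $N,\tau$ and $\|v_0\|_{X_1}$. Put $\beta:=b(2A)^{\sigma-1}$, and choose $\chi_0>0$ such that
\[
2C_1\chi_0(1+2A)<1,\qquad \chi_0\|v_0\|_{X_1}\le\beta\sqrt{4\tau-2}.
\]
Let $|\chi|<\chi_0$. The first condition rules out $U(t)=2A$. As $U$ is continuous and $U(0)\le A$, it follows that $u<2A$ everywhere. Since $\sigma<1$, this gives $bu^{1+\sigma}\ge\beta u^2$, and Lemma \ref{energy-lm} applies.
\end{proof}

\end{document}
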